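\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\al}{\alpha}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\lb}{\lambda}
\newcommand{\Lb}{\Lambda_n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\calK}{\mathcal{K}}
\newcommand\E[1]{\mathbb{E}\left[#1\right]}
\newcommand\pr[1]{\mathbb{P}\left[#1\right]}
\newcommand\av[1]{\langle #1\rangle}
\newcommand{\cLaw}{\xrightarrow[n\to\infty]{d}}
\newcommand{\cPr}{\xrightarrow[n\to\infty]{\mathbb{P}}}
\newcommand{\RHG}{\mathcal{G}_{\al,\nu}(n)}
\newcommand\step[1]{\medskip\noindent$\bullet$ \textbf{#1}\\}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
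\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\title{Largest Cliques and Optimal Colourings\\ in Random Hyperbolic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the asymptotics of the clique number and of the chromatic number of random hyperbolic graphs. For a curvature parameter $\al\in(0,1)$, the nodes closest to the centre form a clique, called the core, of size about $N=\nu^\al n^{1-\al}$. We prove that the clique number exceeds the size of the core by a quantity of exact order $N^{1/3}\log N$. This answers a question of Baguley, Maus, Ruff and Skretas and yields a central limit theorem. We then prove that the ratio of the chromatic number to the clique number converges to a constant $c(\al)$, which is the value of a variational problem on horodisc packings. The function $c$ increases continuously and strictly from $1$ to $\pi/3$ as $\al$ goes from $0$ to $1$. In particular, the conjecture of Lakis, Lengler and Pittet that the two numbers are asymptotically equal is false for every $\al\in(0,1)$. We also prove their conjecture that the chromatic number is smaller than the degeneracy by a constant factor.
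\end{abstract}

\noindent \textbf{MSC2020 subject classifications:} 05C80, 05C15, 05C69, 60D05, 52C15.

\section{Introduction}

Many \emph{complex networks} have a bounded average degree and nevertheless contain large groups of mutually adjacent hubs. The \emph{random hyperbolic graph} (RHG) of Krioukov, Papadopoulos, Kitsak, Vahdat and Bogu\~n\'a~\cite{KPKVB} gives a geometric explanation of this fact. Its $n$ nodes are random points of a hyperbolic disc, and two of them are adjacent when their distance does not exceed the radius of the disc. The model has a curvature parameter $\al$ and a density parameter $\nu$. For $\al>1/2$, it is sparse and clustered, and its degrees follow a power law with exponent $2\al+1$~\cite{GPP}.

The nodes lying within half the radius from the centre form a clique, the \emph{core}. Its size $\sigma_n$ is related to the \emph{clique number} $\omega_n$, the \emph{chromatic number} $\chi_n$ and the \emph{degeneracy} $\kappa_n$ by
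\begin{align}\label{ineq:chain}
\sigma_n\le\omega_n\le\chi_n\le\kappa_n+1 .
\end{align}
For $1/2<\al<1$, Bl\"asius, Friedrich and Krohmer~\cite{BFK} showed that $\omega_n$ is of order $n^{1-\al}$. In the same regime, Baguley, Maus, Ruff and Skretas~\cite{BMRS} proved that, with high probability,
\begin{align*}
\sigma_n+1\le\omega_n\le\big((4/3)^{\al/2}+o(1)\big)\sigma_n
\quad\mbox{and}\quad
\chi_n\le\kappa_n+1\le\big((4/3)^{\al}+o(1)\big)\sigma_n,
\end{align*}
and that $\kappa_n/\omega_n$ stays bounded away from $1$.

These bounds do not tell, for any of the three inequalities in~\eqref{ineq:chain}, whether it is asymptotically tight. Whether $\omega_n/\sigma_n\to1$ is left open in~\cite{BMRS}. The two other inequalities matter for colouring algorithms, since greedy methods naturally need about $\kappa_n$ colours. In their work on distributed colouring of RHGs, Lakis, Lengler and Pittet~\cite{LLP} conjectured that $\chi_n=(1+o(1))\omega_n$, and that a constant factor separates $\chi_n$ from $\kappa_n$.\medskip

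\textbf{Main results}. We settle these three questions for all $\al\in(0,1)$, including the dense regime $\al\le1/2$. Theorem~\ref{thm:clique} shows that $\omega_n/\sigma_n\to1$ and gives the exact order of $\omega_n-\sigma_n$. Theorem~\ref{thm:ordering} locates the largest cliques in the ranking of the hubs. Theorem~\ref{thm:chromatic} states that $\chi_n/\omega_n$ converges to a constant $c(\al)$, and Theorem~\ref{thm:constant} shows that $c$ is an increasing bijection from $(0,1)$ onto $(1,\pi/3)$. Thus the first conjecture of~\cite{LLP} is false, and the factor $4/3$ in the bound on $\chi_n$ is replaced by the optimal factor $\pi/3\approx1.047$. The second conjecture is true (Corollary~\ref{cor:gaps}).

Our approach resembles the method used by Gassmann~\cite{Gas} to identify the nodes of largest degree. One first localises the relevant radii. One then bounds from below the measure lost by each competitor of the most central candidate, and checks that this loss exceeds the binomial fluctuations, for all competitors at once. The scale at which loss and fluctuations balance is the scale at which the central candidate ceases to win. In~\cite{Gas} the competitors are $n$ balls. Here the central candidate is the core, and the competitors are all the regions whose points are mutually adjacent. We describe them by planar convex bodies, estimate the loss with the Blaschke--Santal\'o inequality, and run the union bound over all angular scales. The same localisation turns colour classes into packings of horodiscs.\medskip

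\textbf{Structure of the paper}. We define the model in Section~\ref{section:model} and state the results in Section~\ref{section:results}. Section~\ref{section:localisation} localises the problem near the boundary of the core, and Section~\ref{section:measures} estimates the measure of the regions that can carry a clique. We then prove Theorem~\ref{thm:clique} (Section~\ref{section:clique}), Theorem~\ref{thm:ordering} (Section~\ref{section:ordering}), Theorem~\ref{thm:chromatic} (Section~\ref{section:chromatic}) and Theorem~\ref{thm:constant} with its corollary (Section~\ref{section:constant}).

\section{Definition of the model}\label{section:model}

\subsection{Hyperbolic geometry}

We use polar coordinates $(r,\theta)$ on the hyperbolic plane of curvature $-1$, with $\theta$ in $\T\coloneqq\R/2\pi\Z$. By the law of cosines, the distance $d$ between $(r,\theta)$ and $(r',\theta')$ satisfies
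\begin{align}\label{formula:cos}
\cosh(d)=\cosh(r+r')\sin^2\big(\tfrac{\theta-\theta'}{2}\big)+\cosh(r-r')\cos^2\big(\tfrac{\theta-\theta'}{2}\big).
\end{align}

Let $\X\coloneqq\R\times\T$. For $x=(s,\theta)$ and $x'=(s',\theta')$ in $\X$, set
\begin{align*}
D(x,x')\coloneqq e^{(s+s')/2}\big|\sin\big(\tfrac{\theta-\theta'}{2}\big)\big| .
\end{align*}
A \emph{packing} is a finite subset of $\X$ in which any two distinct points satisfy $D\ge1$. To explain this name, view $(s,\theta)$ as the horodisc based in direction $\theta$ at signed distance $s$ from the origin. Then $D$ is, up to normalisation, Penner's lambda length~\cite{Penner}, and $D\ge 1$ means that two horodiscs have disjoint interiors. Taking $\theta\in[0,2\pi)$, we have
\begin{align}\label{formula:det}
D(x,x')=|\det(z(x),z(x'))|,\quad\mbox{where } z(s,\theta)\coloneqq e^{s/2}\big(\cos\tfrac\theta2,\sin\tfrac\theta2\big)\in\R^2 .
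\end{align}
The map $z$ identifies $\X$, up to a null set, with the open upper half-plane. For $\al\in(0,1]$, we equip $\X$ with the measure
\begin{align}\label{def:m}
dm_\al\coloneqq\al e^{\al s}\,ds\,\frac{d\theta}{2\pi}=\frac{2\al}{\pi}|z|^{2\al-2}\,dz .
\end{align}

\subsection{The Random Hyperbolic Graph}

Given $\al,\nu>0$, let $R_n\coloneqq2\log(n/\nu)$. The nodes $X_1,\dots,X_n$ of $\RHG$ are independent points. Each has a uniform angle and an independent radius with density
\begin{align*}
\frac{\al\sinh(\al r)}{\cosh(\al R_n)-1},\qquad 0\le r<R_n.
\end{align*}
Two points are \emph{adjacent} if their distance is at most $R_n$, and the edges of $\RHG$ are the pairs of adjacent nodes. An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$, with $\al$ and $\nu$ fixed.

The \emph{height} of a point of radius $r$ is $s\coloneqq r-R_n/2$, and we identify the point with $(s,\theta)\in\X$. The core is the set of nodes of height at most $0$. Its size $\sigma_n$ is binomial, with
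\begin{align*}
\E{\sigma_n}=\frac{N}{(1+(\nu/n)^\al)^2},\quad\mbox{where } N\coloneqq ne^{-\al R_n/2}=\nu^\al n^{1-\al}.
\end{align*}
We write $\omega_n$ for the largest size of a clique of $\RHG$, $\chi_n$ for the least number of colours in a proper colouring, and $\kappa_n$ for the largest minimum degree of an induced subgraph.

\section{Results}\label{section:results}

\subsection{Size and Position of the Largest Cliques}

\begin{thm}\label{thm:clique}
Fix $\al\in(0,1)$ and $\nu>0$. There exists $K>1$ such that, with high probability,
\begin{align*}
K^{-1}N^{1/3}\log N\le\omega_n-\sigma_n\le KN^{1/3}\log N .
\end{align*}
In particular,
\begin{align*}
\frac{\omega_n}{\sigma_n}\cPr1\quad\mbox{and}\quad\frac{\omega_n-\E{\sigma_n}}{\sqrt N}\cLaw\mathcal N(0,1).
\end{align*}
\end{thm}

So the core is not a largest clique. However, every largest clique is close to an initial segment of the ranking of the hubs.

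\begin{thm}\label{thm:ordering}
Fix $\al\in(0,1)$ and $\nu>0$, and rank the nodes by increasing radius. Let $k_n\coloneqq KN^{2/3}\sqrt{\log N}$, with $K$ a large enough constant. With high probability, every clique of size $\omega_n$ contains all the nodes of rank at most $\sigma_n-k_n$ and no node of rank larger than $\sigma_n+k_n$. For $\al\in(1/2,1)$, the same holds when the nodes are ranked by decreasing degree, with ties broken arbitrarily.
\end{thm}

The order $N^{1/3}\log N$ can be understood as follows. Deforming the boundary of the core with slope $a$ at a given angular scale costs about $Na^2$ nodes on average, while a good choice of the deformation gains about $\sqrt{Na}$ nodes from the fluctuations. The two terms balance at $a=N^{-1/3}$, and the number of usable scales is of order $\log N$. This mechanism goes back to the work of Shor~\cite{Shor} and of Leighton and Shor~\cite{LS} on planar matchings. It also governs the variational problems studied in~\cite{DW,OPW,COP}.

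\subsection{Convergence of the Chromatic Number}

A Borel function $w:\X\to[0,1]$ is \emph{admissible} if $\sum_{x\in P}w(x)\le1$ for every packing $P$. For $\al\in(0,1)$, define
\begin{align*}
c(\al)\coloneqq\sup\Big\{\int_\X w\,dm_\al\;:\;w\mbox{ admissible}\Big\}.
\end{align*}

\begin{thm}\label{thm:chromatic}
For fixed $\al\in(0,1)$ and $\nu>0$,
\begin{align*}
\frac{\chi_n}{\nu^\al n^{1-\al}}\cPr c(\al)\quad\mbox{and}\quad\frac{\chi_n}{\omega_n}\cPr c(\al).
\end{align*}
\end{thm}

\begin{thm}\label{thm:constant}
The function $c$ is convex and strictly increasing on $(0,1)$. It satisfies
\begin{align}\label{ineq:c}
1<\cosh\Big(\al\log\frac{2}{\sqrt3}\Big)\le c(\al)\le1+\al\Big(\frac\pi3-1\Big)
\end{align}
and $\lim_{\al\uparrow1}c(\al)=\pi/3$.
\end{thm}

\begin{cor}\label{cor:gaps}
For fixed $\al\in(0,1)$ and $\nu>0$, with high probability,
\begin{align*}
\Big(1+\frac{\al^2}{100}\Big)\omega_n\le\chi_n\le\Big(1-\frac{\al}{50}\Big)\kappa_n .
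\end{align*}
\end{cor}

We do not obtain a closed form for $c(\al)$, but it can be computed to any precision by a finite linear programme (Remark~\ref{rem:algo}). A transition occurs at $\al=1$: for $\al\ge1$, the ratio $\chi_n/\omega_n$ tends to $1$ (Remark~\ref{rem:large_al}). Its limit is therefore a discontinuous function of $\al$.

The definition of $c(\al)$ and the duality argument behind Theorem~\ref{thm:chromatic} are adapted from the work of McDiarmid and M\"uller~\cite{MM} on Euclidean random geometric graphs. In the Euclidean plane, when the connection radius tends to $0$ and the average degree is much larger than $\log n$, the ratio of the chromatic number to the clique number tends to $2\sqrt3/\pi$, the inverse of the packing density of discs (see~\cite{MM} and the references therein). Likewise, $3/\pi$ is the optimal local density of horodisc packings~\cite{Bor}, attained by the Ford circles. We do not use this local bound, because a hyperbolic ball has a non-negligible boundary. We rely instead on an inequality for finite packings (Lemma~\ref{lem:gap}).\medskip

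\textbf{Notations:} From now on, $\al\in(0,1)$ unless stated otherwise, $n$ is large and $\dt_n\coloneqq1/n$. The letter $K$ denotes a constant that may change from line to line. It depends only on $\al$, $\nu$ and the truncation height $S$ introduced below. For a function $h$ on $\T$, we write $\av{h}\coloneqq\frac1{2\pi}\int_\T h$. For Lipschitz $h$, we set $\|h\|^2\coloneqq\av{h^2}+\av{h'^2}$, so that
\begin{align}\label{ineq:sup}
\sup|h|\le\av{|h|}+2\pi\av{|h'|}\le8\|h\|.
\end{align}

\section{Localisation of the Radii}\label{section:localisation}

For $|s|\le R_n/2$, the expected number of nodes of height at most $s$ is
\begin{align*}
\Lb(s)\coloneqq n\,\frac{\cosh(\al(R_n/2+s))-1}{\cosh(\al R_n)-1}.
\end{align*}
This function is convex and, for $n$ large, $\Lb'(s)\le2\al Ne^{\al s}$ on its whole domain. For fixed $S$, we have, uniformly in $|s|\le S$,
\begin{align}\label{approx:Lambda}
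\Lb^{(k)}(s)=\al^kNe^{\al s}(1+o(1)),\qquad k=0,1,2.
\end{align}
Thus, at bounded heights, the intensity of the nodes is equivalent to $Nm_\al$. The connection rule is essentially $D\le1$.

\begin{lem}\label{lem:rule}
Fix $S>0$. For $n$ large, the following holds for all points $x,x'$ of the hyperbolic plane, with heights $s,s'$.
\begin{itemize}
\item[(i)] If $s+s'\le0$, then $x$ and $x'$ are adjacent.
\item[(ii)] If $x$ and $x'$ are adjacent, then $D(x,x')\le e^{\dt_n}$.
\item[(iii)] If $|s|,|s'|\le S$ and $D(x,x')\le e^{-\dt_n}$, then $x$ and $x'$ are adjacent.
\end{itemize}
\end{lem}

\begin{proof}
The first point is the triangle inequality. By~\eqref{formula:cos}, $2\cosh(d)\ge e^{R_n}D^2$, so adjacent points satisfy $D^2\le1+e^{-2R_n}$. If $|s|,|s'|\le S$, then~\eqref{formula:cos} also gives $2\cosh(d)\le e^{R_n}(D^2+2e^{2S-R_n})$. Since $e^{-R_n}=\nu^2/n^2=o(\dt_n)$, points (ii) and (iii) follow.
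\end{proof}

Following~\cite{BMRS}, we call \emph{inner degree} of a node the number of its neighbours of smaller height (the heights are almost surely distinct).

\begin{prop}\label{prop:localisation}
For every large enough constant $S$, with high probability, all the cliques of size $\omega_n$ consist of nodes of height at most $S$, and the subgraph induced by the nodes of height at most $S$ has chromatic number $\chi_n$.
\end{prop}

\begin{proof}
Let $\gamma\coloneqq\min(1,3\al/2)$, so that $\al<\gamma<2\al$. For $\theta$ uniform and $y>0$, we have $\pr{|\sin(\theta/2)|\le y}\le\min(1,y)\le y^\gamma$. Conditionally on its position, a node of height $s$ has a binomial inner degree. By Lemma~\ref{lem:rule}(ii), the mean of this variable is at most
\begin{align}\label{ineq:inner}
\int_{-\infty}^s2\al Ne^{\al t}\big(2e^{-(s+t)/2}\big)^\gamma dt\le\frac{4\al}{\al-\gamma/2}\,Ne^{(\al-\gamma)s}.
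\end{align}
If $S$ is large, this is at most $N/4$ for all $s>S$. By a Chernoff bound, with probability at least $1-ne^{-N/12}$, all the nodes of height larger than $S$ have inner degree smaller than $N/2$. With high probability, we also have $\sigma_n\ge N/2+1$.

On these events, a clique whose highest node has height larger than $S$ is smaller than the core. Moreover, a colouring of the nodes of height at most $S$ uses at least $\sigma_n$ colours. It therefore extends greedily, by increasing height, without any new colour.
\end{proof}

\begin{rem}\label{rem:large_al}
For $\al\ge1$, the clique number is of order $\log n/\log\log n$~\cite{BFK}. In fact, $\omega_n$ and $\chi_n$ are both equivalent in probability to this quantity. Indeed,~\eqref{ineq:inner} holds with $\gamma=1$ and is bounded uniformly in $s\le R_n/2$. So some inner degree reaches $k$ with probability at most $nK^k/k!$, and greedy colouring gives the upper bound. Conversely, by~\eqref{formula:cos}, points with radii in $[R_n-1,R_n)$ and angles differing by at most $\nu/n$ are adjacent. Cutting this annulus into $\lceil2\pi n/\nu\rceil$ equal sectors gives the lower bound, because the maximum load of $\Theta(n)$ balls thrown into $\Theta(n)$ bins is equivalent to $\log n/\log\log n$~\cite{RS}.
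\end{rem}

\section{Measures of the Clique Regions}\label{section:measures}

For a bounded measurable function $h$ on $\T$, let $Z_n(h)$ be the number of nodes $(s,\theta)$ such that $s\le h(\theta)$. Then $Z_n(0)=\sigma_n$ and $\E{Z_n(h)}=\av{\Lb(h)}$. We show that every clique lies under the graph of a function that loses measure with respect to the core.

We need two classical facts on a convex body $\calK\subset\R^2$ that is symmetric about the origin (see~\cite{Gro,Sch}). The Blaschke--Santal\'o inequality states that the product of the areas of $\calK$ and of its polar body is at most $\pi^2$. Cauchy's formula states that the area of $\calK$ is $\frac12\int_0^{2\pi}(H^2-H'^2)$, where $H(\varphi)\coloneqq\max_{z\in\calK}z\cdot(\cos\varphi,\sin\varphi)$ is the support function.

\begin{prop}\label{prop:shape}
Fix $S>0$. There exists $c_0>0$ such that the following holds for $n$ large. For every set $Q$ of mutually adjacent points of height at most $S$, there is a Lipschitz function $h:\T\to[-S,S]$ such that $s\le h(\theta)+\dt_n$ for all $(s,\theta)\in Q$, and
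\begin{align*}
\av{\Lb(h)}\le\Lb(0)-c_0N\|h\|^2 .
\end{align*}
\end{prop}

\begin{proof}
Consider the vectors $e^{-\dt_n/2}z(x)$, $x\in Q$, together with the centred Euclidean disc of radius $e^{-S/2}$. By~\eqref{formula:det} and Lemma~\ref{lem:rule}(ii), any two elements of this set have a determinant of absolute value at most $1$. By Zorn's lemma, it is contained in a set $\calK\subset\R^2$ that is maximal for this property. Maximality gives
\begin{align}\label{formula:selfpolar}
\calK=\{y\in\R^2\;:\;|\det(z,y)|\le1\mbox{ for all }z\in\calK\}.
\end{align}
Hence $\calK$ is closed, convex and symmetric. Since it contains the disc of radius $e^{-S/2}$, it is contained in the disc of radius $e^{S/2}$. Equation~\eqref{formula:selfpolar} says that $\calK$ is the image of its polar body under a quarter turn. (Such bodies are bounded by Radon curves, and are called symplectically self-polar in~\cite{BK}.)

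Write the radial function of $\calK$ in direction $\varphi$ as $e^{h(2\varphi)/2}$. This defines $h:\T\to[-S,S]$, and $s-\dt_n\le h(\theta)$ on $Q$. By~\eqref{formula:selfpolar}, the support function of $\calK$ is
\begin{align*}
H(\varphi)=e^{-h(2\varphi+\pi)/2}.
\end{align*}
As $H$ is Lipschitz and bounded away from $0$, the function $h$ is Lipschitz. The area of $\calK$ is $\pi\av{e^h}$, so the Blaschke--Santal\'o inequality gives
\begin{align*}
\Delta\coloneqq1-\av{e^h}\ge0 .
\end{align*}
Cauchy's formula reads $\av{e^h}=\av{e^{-h}(1-h'^2)}$. Therefore,
\begin{align}\label{ineq:energy}
e^{-S}\av{h'^2}\le\av{e^{-h}-e^h}=2\Delta+\av{e^h+e^{-h}-2}\le2\Delta+e^S\av{h^2}.
\end{align}

By~\eqref{approx:Lambda}, the second derivative of $u\mapsto\Lb(\log u)$ is $-\al(1-\al)Nu^{\al-2}(1+o(1))$, uniformly on $[e^{-S},e^S]$. Since $\al<1$ and $|e^h-1|\ge e^{-S}|h|$, Taylor's formula at $u=1$ yields
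\begin{align*}
\Lb(h)\le\Lb(0)+\Lb'(0)(e^h-1)-K^{-1}Nh^2 .
\end{align*}
Averaging over $\T$ gives $\Lb(0)-\av{\Lb(h)}\ge K^{-1}N(\Delta+\av{h^2})$. We conclude with~\eqref{ineq:energy}.
\end{proof}

\section{Size of the Largest Cliques (Proof of Theorem~\ref{thm:clique})}\label{section:clique}

We have to compare the loss of Proposition~\ref{prop:shape} with the fluctuations of $Z_n(h)-Z_n(0)$. The two following lemmas bound these fluctuations from above and from below. They are variants of the estimates of~\cite{LS} and~\cite{Shor}, respectively (see also~\cite{DW,OPW}). We prove them at the end of the section, in the form that we need.

\begin{lem}\label{lem:upper}
Fix $S>0$. With high probability, every Lipschitz function $h:\T\to[-S,S]$ satisfies
\begin{align*}
Z_n(h)-Z_n(0)\le\av{\Lb(h)}-\Lb(0)+KN^{1/3}\log N+KN^{2/3}\sqrt{\log N}\,\|h\| .
\end{align*}
\end{lem}

\begin{lem}\label{lem:lower}
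There is an absolute constant $c_1>0$ with the following property. From a Poisson process of unit intensity on $[0,1]\times[0,B]$, one can construct a random $B$-Lipschitz function $F:[0,1]\to[0,B]$, with $F(0)=F(1)=0$, such that, with probability tending to $1$ as $B\to\infty$, the number of points under the graph of $F$ is at least
\begin{align*}
\int_0^1F+c_1\sqrt B(\log B)^{3/4}.
\end{align*}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
The two convergences follow from the bounds on $\omega_n-\sigma_n$, because $\sigma_n$ is binomial with mean and variance equivalent to $N$, and $N^{1/3}\log N=o(\sqrt N)$.\medskip

\textbf{Upper bound}\medskip

Fix $S$ as in Proposition~\ref{prop:localisation}. We work on the event of that proposition and on the event of Lemma~\ref{lem:upper} for $S+1$. Let $Q$ be any clique of size $\omega_n$, and let $h$ be given by Proposition~\ref{prop:shape}. We have $\omega_n\le Z_n(h+\dt_n)$. Moreover, $\av{\Lb(h+\dt_n)}\le\av{\Lb(h)}+1$ and $\|h+\dt_n\|\le\|h\|+\dt_n$. Hence
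\begin{align}\label{ineq:main_upper}
0\le\omega_n-\sigma_n&\le-c_0N\|h\|^2+KN^{2/3}\sqrt{\log N}\,\|h\|+KN^{1/3}\log N\notag\\
&\le-\tfrac{c_0}{2}N\|h\|^2+KN^{1/3}\log N ,
\end{align}
which proves the upper bound.\medskip

\textbf{Lower bound}\medskip

Fix a small $\ep>0$ and set $b\coloneqq\ep N^{-1/3}\sqrt{\log N}$.

\step{First step: A family of cliques}
Let $f$ be a $b$-Lipschitz function on $\T$ such that $f(\theta+\pi)=-f(\theta)$. We claim that
\begin{align}\label{ineq:family}
\omega_n\ge Z_n(f-b^2).
\end{align}
Take two nodes $x=(s,\theta)$ and $x'=(s',\theta+\pi+t)$ counted by $Z_n(f-b^2)$, with $|t|\le\pi$. Then
\begin{align*}
s+s'\le f(\theta)-f(\theta+t)-2b^2\le b|t|-2b^2\le t^2/4-b^2 .
\end{align*}
Since $\cos^2(t/2)\le e^{-t^2/4}$, we get $D(x,x')\le e^{-b^2/2}\le e^{-\dt_n}$. Both heights are at most $\pi b\le1$. If both are at least $-1$, the nodes are adjacent by Lemma~\ref{lem:rule}(iii). Otherwise, they are adjacent by Lemma~\ref{lem:rule}(i). This proves~\eqref{ineq:family}.

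\step{Second step: Poissonisation and choice of $f$}
The number of nodes with height in $[-1,1]$ is binomial with parameters $n$ and $p=O(N/n)=o(1)$. Its total variation distance to a Poisson variable of the same mean is at most $p$~\cite{BH}. So, up to an event of vanishing probability, these nodes coincide with a Poisson process of intensity $\Lb'(s)\,ds\,d\theta/(2\pi)$. We work with this process.

On the region $\theta\in[0,\pi]$, $s\in[-b^2,1]$, it has unit intensity in the coordinates
\begin{align*}
\big(\theta/\pi,\;(\Lb(s)-\Lb(-b^2))/2\big).
\end{align*}
Let $F$ be given by Lemma~\ref{lem:lower} in these coordinates, with $B\coloneqq\al Nb=o(N)$. Define $f\ge0$ on $[0,\pi]$ by
\begin{align*}
\Lb(f(\theta)-b^2)-\Lb(-b^2)=2F(\theta/\pi).
\end{align*}
Then $f(0)=f(\pi)=0$ and, by~\eqref{approx:Lambda}, $|f'|\le(2/\pi+o(1))b\le b$. We extend $f$ to $\T$ by $f(\theta+\pi)=-f(\theta)$, so that the first step applies.

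\step{Third step: Counting the nodes}
We have $Z_n(f-b^2)-\sigma_n=Y_+-Y_--Y_0$, where the three variables count the nodes in the following regions:
\begin{align*}
Y_+:\;-b^2<s\le f(\theta)-b^2,\qquad Y_-:\;f(\theta)-b^2<s\le-b^2,\qquad Y_0:\;-b^2<s\le0 .
\end{align*}
By Lemma~\ref{lem:lower}, $Y_+\ge\int F+c_1\sqrt B(\log B)^{3/4}$ with high probability. The region of $Y_-$ lies in the half $\theta\in(\pi,2\pi)$, which was not used to define $F$. So, conditionally on $F$, the variable $Y_-$ is Poisson, and by convexity of $\Lb$ its mean is at most $\int F\le B$. By Chebyshev's inequality, $Y_-\le\int F+\sqrt{B\log B}$ with high probability. Finally, $Y_0$ has mean $(\al+o(1))Nb^2\to\infty$, so $Y_0\le Nb^2$ with high probability.

Since $B=\al\ep N^{2/3}\sqrt{\log N}$, it follows from~\eqref{ineq:family} that, with high probability,
\begin{align*}
\omega_n-\sigma_n\ge\big(c_1(2/3)^{3/4}\sqrt{\al\ep}-\ep^2-o(1)\big)N^{1/3}\log N .
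\end{align*}
The constant is positive for $\ep$ small enough.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Set $a\coloneqq N^{-1/3}$ and define the integer $J$ by $2^J\le N^{1/3}<2^{J+1}$. The \emph{grid of level $j$} is the set of multiples of $2\pi2^{-j}$ in $\T$. It cuts $\T$ into $2^j$ half-open \emph{arcs of level $j$}.

\step{First step: Encoding $h$}
For $0\le j<J$, let $h_j$ be the piecewise linear interpolation of $h$ on the grid of level $j$. Define $g_j$ in the same way, after rounding the values of $h$ up to multiples of $a2^{-j}$. Thus $0\le g_j-h_j\le a2^{-j}$. Set $g_{-1}\coloneqq0$ and $h_J\coloneqq h$. Finally, define $g_J$ by requiring that, on each arc $I$ of level $J$, the function $g_J-g_{J-1}$ is constant and equal to $\sup_I|h-h_{J-1}|$ rounded up to a multiple of $a2^{-J}$. All the $g_j$ are bounded by $3S+2$, and
\begin{align}\label{ineq:bracket}
0\le g_J-h\le2(g_J-g_{J-1})+2a2^{-J}.
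\end{align}

For $j<J$, the function $g_j-g_{j-1}$ is determined by its values on the grid of level $j$. For $j=J$, it is determined by its values on the arcs of level $J$. In both cases, these $2^j$ values form a vector $a2^{-j}k^j$ with $k^j\in\Z^{2^j}$. Set
\begin{align*}
\ell_j\coloneqq2^j+|k^j|_1,\qquad L_j\coloneqq\ell_0+\dots+\ell_j,\qquad M\coloneqq\sum_{j=0}^J2^{-j}\ell_j .
\end{align*}
Note that
\begin{align}\label{ineq:area}
\av{|g_j-g_{j-1}|}\le a4^{-j}|k^j|_1 .
\end{align}

Let $1\le j\le J$. The function $h_j-h_{j-1}$ vanishes at one endpoint of each arc of level $j$. So the sum over these arcs of $\sup|h_j-h_{j-1}|$ is at most $2\pi\av{|h_j'-h_{j-1}'|}$. Taking the rounding into account,
\begin{align*}
a2^{-j}|k^j|_1\le2a+2\pi\av{|h_j'-h_{j-1}'|}.
\end{align*}
For $j<J$, the function $h_j'$ is obtained by averaging $h'$ on the arcs of level $j$. Hence the differences $h_j'-h_{j-1}'$, $1\le j\le J$, are orthogonal in $L^2(\T)$ and sum to $h'$. By the Cauchy--Schwarz inequality, $\sum_{j=1}^J\av{|h_j'-h_{j-1}'|}\le\sqrt J\|h\|$. Bounding $\ell_0$ with~\eqref{ineq:sup}, we obtain
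\begin{align}\label{ineq:M}
M\le K\big(J+N^{1/3}\sqrt J\,\|h\|\big).
\end{align}

\step{Second step: Union bound over the codes}
For a deterministic function $g$, let $W(g)\coloneqq Z_n(g)-\av{\Lb(g)}$. Fix $j$ and a sequence $(k^0,\dots,k^j)$ that arises from some $h$. It determines $g_{j-1}$, $g_j$ and $L_j$. The variable $Z_n(g_j)-Z_n(g_{j-1})$ is a sum of $n$ independent variables with values in $\{-1,0,1\}$. By~\eqref{approx:Lambda} and~\eqref{ineq:area}, its variance $V$ satisfies
\begin{align*}
V\le\av{|\Lb(g_j)-\Lb(g_{j-1})|}\le KN^{2/3}4^{-j}L_j .
\end{align*}
By Bernstein's inequality, it exceeds its mean by more than $\sqrt{2Vy}+2y$ with probability at most $e^{-y}$. Take $y=2L_j+\log N$. Since $N^{1/3}2^{-j}\ge1$, we get
\begin{align}\label{ineq:increment}
W(g_j)-W(g_{j-1})\le KN^{1/3}2^{-j}(L_j+\log N)
\end{align}
outside an event of probability at most $e^{-2L_j}/N$. As $\sum_{k\in\Z}e^{-2(1+|k|)}<1$, the sum of $e^{-2L_j}$ over all the sequences $(k^0,\dots,k^j)$ is at most $1$. So, with probability at least $1-(J+1)/N$, the bound~\eqref{ineq:increment} holds for all $j$ and all $h$.

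On this event, we sum over $j$ and use $\sum_j2^{-j}L_j\le2M$ to get
\begin{align*}
W(g_J)-W(0)\le KN^{1/3}(M+\log N).
\end{align*}
By~\eqref{ineq:bracket} and~\eqref{ineq:area}, we also have $Z_n(h)\le Z_n(g_J)$ and
\begin{align*}
\av{\Lb(g_J)}-\av{\Lb(h)}\le KNa4^{-J}\ell_J\le KN^{1/3}M .
\end{align*}
Together with~\eqref{ineq:M}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
For a region $A$, let $W(A)$ be the number of points in $A$ minus the area of $A$. Set $J\coloneqq\lfloor(\log B)/3\rfloor$ and $\eta\coloneqq B/(4\sqrt J)$. For $B$ large, $\eta16^{-J}\ge1$.

We build functions $0=F_0\le F_1\le\dots\le F_J=F$ such that $F_j$ is linear on each interval $I=[i4^{-j},(i+1)4^{-j}]$. Given $F_j$ with $j<J$, call such an interval \emph{active} if $|F_j'|\le B/2$ on it. For $I$ active, let $t_I(x)\coloneqq\eta\operatorname{dist}(x,\R\setminus I)$, and define a triangle and its tip by
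\begin{align*}
T_I\coloneqq\{(x,y):0<y-F_j(x)\le t_I(x)\},\quad
T_I^*\coloneqq\{(x,y):\eta4^{-j-1}<y-F_j(x)\le t_I(x)\}.
\end{align*}
Their areas are $\eta16^{-j}/4$ and $\eta16^{-j-1}\ge1$. We \emph{accept} $I$ if $W(T_I^*)>0$, and we obtain $F_{j+1}$ by adding $t_I$ to $F_j$ for all accepted $I$. All the slopes are at most $B/2+\eta\le B$ in absolute value, and all the triangles lie below the height $\eta\le B$.

The function $F_{j+1}'-F_j'$ is bounded by $\eta$ and has mean zero on each interval of level $j$. These increments are therefore orthogonal, and $\int F_j'^2\le J\eta^2=B^2/16$. So at least three quarters of the intervals of each level are active.

A tip $T_I^*$ of level $j$ meets no triangle of a later level. Indeed, if $I$ is accepted, the later triangles over $I$ lie above $F_j+t_I$. If it is not, they lie below $F_j+\sum_{i>j}\eta4^{-i}/2=F_j+\eta4^{-j}/6$. Each of the finitely many possible values of $(F_0,\dots,F_j)$ thus corresponds to an event that depends only on regions disjoint from the triangles of level $j$. Conditionally on $(F_0,\dots,F_j)$, these triangles carry independent Poisson processes of unit intensity.

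Let $\xi_j$ be the sum of $W(T_I)$ over the accepted intervals of level $j$. There is $c_2>0$ such that a Poisson variable $Y$ of mean $\lb\ge1$ satisfies $\E{(Y-\lb)_+}\ge c_2\sqrt\lb$. Since $W(T_I\setminus T_I^*)$ is conditionally centred and independent of $W(T_I^*)$,
\begin{align*}
\E{\xi_j\mid F_0,\dots,F_j}\ge\tfrac34\,4^jc_2\sqrt{\eta16^{-j-1}}=\tfrac3{16}c_2\sqrt\eta,\qquad
\operatorname{Var}(\xi_j\mid F_0,\dots,F_j)\le\eta4^{-j}.
\end{align*}
By the triangle inequality, $\sum_{j<J}(\xi_j-\E{\xi_j\mid F_0,\dots,F_j})$ has $L^2$ norm at most $2\sqrt\eta$. So, with probability $1-O(J^{-2})$,
\begin{align*}
\sum_{j<J}\xi_j\ge\tfrac18c_2J\sqrt\eta=\tfrac1{16}c_2J^{3/4}\sqrt B .
\end{align*}
The left-hand side is the number of points under the graph of $F$ minus $\int F$.
\end{proof}

\section{Position in the Ranking (Proof of Theorem~\ref{thm:ordering})}\label{section:ordering}

\begin{proof}[Proof of Theorem~\ref{thm:ordering}]
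By~\eqref{ineq:main_upper} and~\eqref{ineq:sup}, there is $K\ge1$ such that, with high probability, every clique $Q$ of size $\omega_n$ consists of nodes of height at most
\begin{align*}
\lb_n\coloneqq KN^{-1/3}\sqrt{\log N}.
\end{align*}
By Lemma~\ref{lem:rule}(i), a node of height at most $-\lb_n$ is adjacent to all of $Q$, so it belongs to $Q$. With high probability, at most $5N\lb_n$ nodes have their height in $[-2\lb_n,2\lb_n]$. This proves the result for the ranking by radius, with $k_n=5N\lb_n$.

Suppose now that $\al>1/2$. Conditionally on its position, a node of height $s$ has a binomial degree, with $n-1$ trials and some success probability $p_n(s)$. By~\cite[Lemmas 5.1, 5.3 and 8.1]{Gas}, the function $p_n$ is non-increasing, and both $p_n(s)$ and $-p_n'(s)$ are of order $e^{-R_n/4}$, that is of order $n^{-1/2}$, uniformly in $|s|\le1$. Let $t\in\{-2\lb_n,\lb_n\}$. The expected degrees at heights $t$ and $t+\lb_n$ are $O(\sqrt n)$ and differ by at least $K^{-1}\sqrt n\lb_n$. As in~\cite[Lemma 6.1]{Gas}, we apply Chernoff bounds at their midpoint. Outside an event of probability at most $n\exp(-K^{-1}\sqrt n\lb_n^2)$, every node of height at most $t$ has a larger degree than every node of height at least $t+\lb_n$. This probability tends to $0$ because $\sqrt n\lb_n^2\ge n^{1/6}$.

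Taking $t=-2\lb_n$, we see that the first $Z_n(-2\lb_n)\ge\sigma_n-k_n$ nodes in the ranking by degree have height smaller than $-\lb_n$, so they belong to $Q$. Taking $t=\lb_n$, we see that the nodes of $Q$ have rank at most $Z_n(2\lb_n)\le\sigma_n+k_n$.
\end{proof}

\section{Convergence of the Chromatic Number (Proof of Theorem~\ref{thm:chromatic})}\label{section:chromatic}

All the approximation errors are absorbed by a scaling property: raising the heights by $\tau$ multiplies $D$ by $e^\tau$ and the measure $m_\al$ of a set by $e^{\al\tau}$. We use that $c(\al)$ is finite, which follows from~\eqref{ineq:c}. The proof of~\eqref{ineq:c} does not depend on the present section.

\begin{proof}[Proof of Theorem~\ref{thm:chromatic}]
By Theorem~\ref{thm:clique}, it suffices to prove the first convergence. Fix $\ep\in(0,1)$ and $S$ large enough for Proposition~\ref{prop:localisation}.

\step{First step: Lower bound}
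Let $w$ be admissible. Set $\tilde w(s,\theta)\coloneqq w(s+\ep,\theta)$ for $|s|\le S$, and $\tilde w\coloneqq0$ elsewhere. By Lemma~\ref{lem:rule}(iii), an independent set of nodes with heights in $[-S,S]$ becomes a packing when the heights are raised by $\ep$. So the sum of $\tilde w$ over a colour class is at most $1$, and
\begin{align*}
\chi_n\ge\sum_{i=1}^n\tilde w(X_i).
\end{align*}
By~\eqref{approx:Lambda}, this sum has mean $(1+o(1))N\int\tilde w\,dm_\al$ and variance $O(N)$. Moreover, $\int\tilde w\,dm_\al\to e^{-\al\ep}\int w\,dm_\al$ as $S\to\infty$. Since $w$, $\ep$ and $S$ are arbitrary, for every $c'<c(\al)$ we have $\chi_n\ge c'N$ with high probability.

\step{Second step: Colouring by a linear programme}
Partition $[-S,S]\times\T$ into rectangles $C_1,\dots,C_k$ of positive measure, so small that the oscillation of $D$ on each $C_i\times C_j$ is less than $\ep$. Say that $A\subset\{1,\dots,k\}$ is \emph{separated} if $D\ge1+\ep$ on $C_i\times C_j$ for all distinct $i,j\in A$. Singletons are separated. Define
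\begin{align*}
v\coloneqq\min\Big\{\sum_Ay_A\;:\;y_A\ge0,\;\sum_{A\ni i}y_A\ge m_\al(C_i)\mbox{ for all }i\Big\},
\end{align*}
where $A$ runs over the separated sets, and let $(y_A)$ be a minimiser.

With high probability, each $C_i$ contains at most $(1+\ep)Nm_\al(C_i)$ nodes, and at most $2Ne^{-\al S}$ nodes have height smaller than $-S$. Give each of the latter nodes its own colour. For each $A$, create $\lceil(1+\ep)Ny_A\rceil$ further colours, each of which may be used once in every rectangle $C_i$ with $i\in A$. There are enough colours for every rectangle, and the colouring is proper by Lemma~\ref{lem:rule}(ii). By Proposition~\ref{prop:localisation}, with high probability,
\begin{align}\label{ineq:chi_upper}
\chi_n\le\big((1+\ep)v+2e^{-\al S}\big)N+2^k .
\end{align}

\step{Third step: Duality}
By linear programming duality, there are $u_1,\dots,u_k\ge0$ such that $v=\sum_iu_im_\al(C_i)$ and $\sum_{i\in A}u_i\le1$ for every separated set $A$. Let $\tau\coloneqq\log(1+2\ep)$. Set $w(s,\theta)\coloneqq u_i$ if $(s+\tau,\theta)\in C_i$, and $w\coloneqq0$ elsewhere.

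When the heights of a packing are raised by $\tau$, its points satisfy $D\ge1+2\ep$ pairwise. Those that fall in $[-S,S]\times\T$ occupy distinct rectangles, because $D<\ep$ on each $C_i\times C_i$, and the indices of these rectangles form a separated set. So $w$ is admissible, and
\begin{align}\label{ineq:v}
v=e^{\al\tau}\int w\,dm_\al\le(1+2\ep)c(\al).
\end{align}
We insert this in~\eqref{ineq:chi_upper} and take $\ep$ small and $S$ large to conclude.
\end{proof}

\begin{rem}\label{rem:algo}
The proof gives $v/(1+2\ep)\le c(\al)\le(1+\ep)v+2e^{-\al S}$, where $v$ is the value of a finite linear programme that does not depend on $n$. For every fixed $\ep>0$, it also gives a polynomial-time algorithm which, from the coordinates of the nodes, colours $\RHG$ with at most $(1+\ep)\chi_n$ colours with high probability.
\end{rem}

\section{The Limit Constant (Proof of Theorem~\ref{thm:constant})}\label{section:constant}

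The upper bound on $c(\al)$ comes from random copies of the Ford packing. To show that it is sharp as $\al\uparrow1$, we need an inequality that holds for all packings.

Say that a sequence $(p_0,\dots,p_m)$ of positive numbers, with $m\ge1$, is \emph{feasible} if there are real numbers $\xi_0,\dots,\xi_m$ such that
\begin{align}\label{def:feasible}
\xi_j-\xi_i\ge p_ip_j\quad\mbox{for all }i<j,\qquad\mbox{and}\qquad\xi_m-\xi_0=p_0p_m .
\end{align}
Geometrically, the Euclidean discs of diameters $p_i^2$ resting on a line at the points $\xi_i$ have disjoint interiors, and the two extreme discs touch each other.

\begin{lem}\label{lem:gap}
Let $\psi(p)\coloneqq1/(e^{2/p}-1)$. Every feasible sequence satisfies
\begin{align*}
\sum_{0<i<m}\psi(p_i)\le\psi(p_0)\psi(p_m).
\end{align*}
\end{lem}

This inequality is in the spirit of a question of Propp and Kenyon, who asked whether the Ford circles maximise the total area in such a gap. We give a direct proof at the end of the section.

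\begin{proof}[Proof of Theorem~\ref{thm:constant}]
We prove the four assertions in turn.

\step{First step: Lower bound}
Let $t\coloneqq\log(2/\sqrt3)$. Set $w(s,\theta)\coloneqq1$ for $s\le-t$, $w(s,\theta)\coloneqq1/2$ for $|s|<t$, and $w(s,\theta)\coloneqq0$ for $s\ge t$. In a packing, any two heights have a non-negative sum. So, if one point has weight $1$, all the others have weight $0$. Among three points of height smaller than $t$, two have angles at distance at most $2\pi/3$, and these satisfy $D<e^t\sin(\pi/3)=1$. So a packing has at most two points of weight $1/2$. Thus $w$ is admissible, and
\begin{align*}
c(\al)\ge e^{-\al t}+\tfrac12(e^{\al t}-e^{-\al t})=\cosh(\al t).
\end{align*}

\step{Second step: Upper bound}
We identify $\X$ with the upper half-plane through the map $z$. Let $L$ be a random lattice of covolume $1$ in $\R^2$, distributed according to the $\mathrm{SL}_2(\R)$-invariant probability measure. Let $L^+$ be the set of its primitive vectors in the open upper half-plane. Siegel's mean value formula for primitive vectors~\cite{Sie} states that, for every Borel function $f\ge0$ on this half-plane,
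\begin{align}\label{formula:Siegel}
\mathbb E\Big[\sum_{z\in L^+}f(z)\Big]=\frac6{\pi^2}\int f\,dz=\frac3\pi\int f\,dm_1 .
\end{align}
Two distinct vectors of $L^+$ have a non-zero integer determinant. By~\eqref{formula:det}, every finite subset of $L^+$ is a packing, so $\sum_{z\in L^+}w(z)\le1$ for every admissible $w$. Define
\begin{align*}
\Phi\coloneqq\al+\al\sum_{z\in L^+}\big(|z|^{2\al-2}-1\big)_+ ,
\end{align*}
so that $\al|z|^{2\al-2}\le\Phi$ for all $z\in L^+$. By~\eqref{def:m}, $dm_\al=\al|z|^{2\al-2}dm_1$, and both measures give mass $1$ to $\{|z|<1\}$. Applying~\eqref{formula:Siegel} twice, we get
\begin{align*}
\int w\,dm_\al=\frac\pi3\,\mathbb E\Big[\sum_{z\in L^+}\al|z|^{2\al-2}w(z)\Big]\le\frac\pi3\,\E{\Phi}=\frac{\al\pi}3+1-\al .
\end{align*}
This completes the proof of~\eqref{ineq:c}.

\step{Third step: Convexity and monotonicity}
Let $w$ be admissible. Rotations preserve packings, so $\bar w(s)\coloneqq\av{w(s,\cdot)}$ is admissible and has the same integral as $w$. Raising any of the heights of a packing gives a packing, so $w^*(s)\coloneqq\sup_{s'\ge s}\bar w(s')$ is admissible too. This function is non-increasing and at least $\bar w$. It tends to $0$ at $+\infty$, because any given number of equally spaced points at a large enough height form a packing.

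Hence there is a random variable $U\ge0$ such that $\pr{U>e^s}=w^*(s)$ for almost all $s$, and $\int w^*dm_\al=\E{U^\al}$. So $c(\al)$ is the supremum of $\E{U^\al}$ over a family of variables that does not depend on $\al$. It follows that $c$ is convex and, by Jensen's inequality, that $c(\beta)\ge c(\al)^{\beta/\al}$ for $\al<\beta<1$. Since $c(\al)>1$, the function $c$ is strictly increasing.

\step{Fourth step: The limit at $\al=1$}
Write the points of the upper half-plane as $z=(\xi/p,1/p)$, with $\xi\in\R$ and $p>0$, and set $q\coloneqq1/p$. In these coordinates,
\begin{align*}
D=\frac{|\xi-\xi'|}{pp'}\quad\mbox{and}\quad dm_1=\frac2\pi\,q\,dq\,d\xi .
\end{align*}
Fix $M>0$ and $P>2M$. Define $w\coloneqq4\psi(p)/P^2$ on the region $\{p\le M,\;MP\le\xi\le P^2-MP\}$, and $w\coloneqq0$ elsewhere. Take a packing in this region, order it by increasing $\xi$, and add the points $(\xi,p)=(0,P)$ and $(P^2,P)$ at its two ends. The result satisfies~\eqref{def:feasible}. By Lemma~\ref{lem:gap}, the sum of $\psi(p)$ over the packing is at most $\psi(P)^2\le P^2/4$. So $w$ is admissible, and Fatou's lemma gives
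\begin{align*}
\liminf_{\al\uparrow1}c(\al)\ge\int w\,dm_1=\frac8\pi\Big(1-\frac{2M}P\Big)\int_{1/M}^\infty\frac{q\,dq}{e^{2q}-1}.
\end{align*}
Let $P\to\infty$ and then $M\to\infty$. The right-hand side tends to $\frac8\pi\cdot\frac{\pi^2}{24}=\frac\pi3$, which matches the upper bound in~\eqref{ineq:c}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gaps}]
The first inequality follows from Theorems~\ref{thm:chromatic} and~\ref{thm:constant}, since $\frac12\log^2(2/\sqrt3)>1/100$. For the second one, we bound $\kappa_n$ from below by the minimum degree in a centred ball, as in~\cite{BMRS}.

Let $t\coloneqq(\log2)/2$ and $A(u)\coloneqq\frac2\pi\arcsin(e^{-u/2})$. Conditionally on its position, a node of height at most $t$ has a binomial number of neighbours of height at most $t$. By Lemma~\ref{lem:rule}(i), (iii) and~\eqref{approx:Lambda}, the mean of this number is at least $(I-o(1))N$, uniformly in the position, where
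\begin{align*}
I\coloneqq e^{-\al t}+\int_{-t}^tA(s+t)\,\al e^{\al s}ds .
\end{align*}
By a Chernoff bound and a union bound, $\kappa_n\ge(I-o(1))N$ with high probability.

We have $I=\E{e^{\al Y}}\ge1+\al\E{Y}$, where $Y$ takes its values in $[-t,t]$ and $\pr{Y>s}=A(s+t)$ for $-t\le s<t$. The function $A$ is convex, with $A(2t)=1/2$ and $A'(2t)=-1/\pi$. Hence
\begin{align*}
\E{Y}=\int_0^{2t}\big(A(u)-\tfrac12\big)du\ge\frac{(\log2)^2}{2\pi}>\frac1{14}.
\end{align*}
So $\kappa_n\ge(1+\al/14)N$ with high probability. We conclude with Theorem~\ref{thm:chromatic} and~\eqref{ineq:c}, because $1+\al(\pi/3-1)<(1-\al/50)(1+\al/14)$ on $(0,1)$.
\end{proof}

It remains to prove Lemma~\ref{lem:gap}.

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
We have $1+2\psi(p)=\coth(1/p)$ and $2\psi'(p)=(p\sinh(1/p))^{-2}$. The last expression increases with $p$. Therefore,
\begin{align}\label{prop:psi}
\psi\mbox{ is convex},\qquad0\le\psi'\le\tfrac12,\qquad\tfrac12+\psi(p)\ge\tfrac p2 .
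\end{align}
We write $\psi_i\coloneqq\psi(p_i)$. Call a feasible sequence a \emph{chain} if~\eqref{def:feasible} holds with $\xi_{i+1}-\xi_i=p_ip_{i+1}$ for all $i$.

\step{First step: An inequality for chains}
We prove by induction on $m$ that every chain satisfies
\begin{align}\label{ineq:Psi}
\Psi(p_0,\dots,p_m)\coloneqq\sum_{0<i<m}\psi_i+\sum_{0\le i<m}\psi_i\psi_{i+1}\le\psi_0\psi_m .
\end{align}
For $m=1$, this is an equality. For $m=2$, we have $1/p_1=1/p_0+1/p_2$, which gives $\psi_1(1+\psi_0+\psi_2)=\psi_0\psi_2$, again an equality.

Let $m\ge3$. A \emph{chord} is a pair $(i,j)$ with $2\le j-i<m$ and $\xi_j-\xi_i=p_ip_j$. If there is a chord, then $(p_i,\dots,p_j)$ and $(p_0,\dots,p_i,p_j,\dots,p_m)$ are shorter chains, and
\begin{align*}
\Psi(p_0,\dots,p_m)=\Psi(p_0,\dots,p_i,p_j,\dots,p_m)+\Psi(p_i,\dots,p_j)-\psi_i\psi_j\le\psi_0\psi_m .
\end{align*}

Suppose that there is no chord. We deform the chain along a one-parameter family that keeps $p_0$, $p_m$ and $\sum_ip_ip_{i+1}$ fixed, recomputing the $\xi_i$ from $\xi_{i+1}-\xi_i=p_ip_{i+1}$. The sequence remains a chain as long as its terms are positive and no chord has appeared. It suffices to find a family along which $\Psi$ is convex and in which, in both directions, a chord appears before any term vanishes. Indeed, $\Psi$ is then at most its value at one of these two chains with a chord.

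For $m\ge4$, we vary only $p_1$ and $p_3$, along the segment on which $p_1(p_0+p_2)+p_3(p_2+p_4)$ is constant. Up to an additive constant, $\Psi$ equals $\psi_1(1+\psi_0+\psi_2)+\psi_3(1+\psi_2+\psi_4)$, which is convex by~\eqref{prop:psi}. The constraints $p_1(p_0+p_2)\ge p_0p_2$ and $p_3(p_2+p_4)\ge p_2p_4$ fail near the respective ends of the segment, so chords appear first.

For $m=3$, we vary $p_1$ and $p_2$. The condition $p_0p_1+p_1p_2+p_2p_3=p_0p_3$ reads $(p_1+p_3)(p_0+p_2)=2p_0p_3$, and
\begin{align*}
\Psi=(1+\psi_1+\psi_3)(1+\psi_0+\psi_2)-(1+\psi_0)(1+\psi_3).
\end{align*}
We take $\tau\coloneqq\log(p_1+p_3)$ as the parameter and set $G(\tau)\coloneqq1+\psi(e^\tau-p_3)+\psi_3$. By~\eqref{prop:psi},
\begin{align*}
0\le G'\le e^\tau/2\le G\quad\mbox{and}\quad G''\ge G'.
\end{align*}
So $GG''\ge G'^2$, and $G$ is log-convex. In the same way, $1+\psi_0+\psi_2$ is a log-convex function of $\log(p_0+p_2)=\log(2p_0p_3)-\tau$. The product is log-convex in $\tau$, so $\Psi$ is convex. When $p_1\to0$, we have $p_2\to p_0$ and the constraint $p_1(p_0+p_2)\ge p_0p_2$ fails. The case $p_2\to0$ is symmetric. So chords appear first, and~\eqref{ineq:Psi} is proved.

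\step{Second step: From chains to feasible sequences}
We use induction on $m$ again, the case $m=1$ being trivial. Define the length of a path $i_0<i_1<\dots<i_k$ as $\sum_lp_{i_l}p_{i_{l+1}}$. A sequence is feasible if and only if all the paths from $0$ to $m$ have length at most $p_0p_m$. Necessity follows by summing~\eqref{def:feasible} along the path. For sufficiency, take for $\xi_j$ the largest length of a path from $0$ to $j$.

Let $m\ge2$. Multiply $p_1,\dots,p_{m-1}$ by the largest common factor that preserves feasibility. This factor is at least $1$, so the sum to be bounded does not decrease. Now some path $0=i_0<\dots<i_k=m$ with $k\ge2$ has length exactly $p_0p_m$. Any solution of~\eqref{def:feasible} then satisfies $\xi_{i_{l+1}}-\xi_{i_l}=p_{i_l}p_{i_{l+1}}$ for all $l$. Thus $(p_{i_0},p_{i_1},\dots,p_{i_k})$ is a chain, and each block $(p_i)_{i_l\le i\le i_{l+1}}$ is a shorter feasible sequence. By the induction hypothesis for the blocks and~\eqref{ineq:Psi} for the chain,
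\begin{align*}
\sum_{0<i<m}\psi_i\le\sum_{0<l<k}\psi_{i_l}+\sum_{0\le l<k}\psi_{i_l}\psi_{i_{l+1}}\le\psi_0\psi_m ,
\end{align*}
as claimed.
\end{proof}

\end{document}
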